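\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{A Short Proof of the Lenz--Mubayi Bounds for\\ Complete Bipartite Versus Complete Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Let $r_k(K_{2,t};K_m)$ be the least $n$ for which every $(k+1)$-coloring of the edges of $K_n$ has
  a $K_{2,t}$ in one of the first $k$ colors or a $K_m$ in the last. We give a short, self-contained
  proof of the lower bounds of Lenz and Mubayi, in the form
  $$r_2(K_{2,t};K_m) \geq 10^{-6}\frac{m^2t}{\log^4(mt)}, \qquad
    r_k(K_{2,t};K_m) \geq 10^{-6}\frac{m^2t}{\log^2(mt)} \quad (k\geq 3)$$
  for all $m,t \geq 2$. It needs no eigenvalues, character sums, containers, or results on the
  distribution of primes. Independent sets are counted by iterating one inequality, which follows
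  from the same bound on common neighborhoods that excludes $K_{2,t}$.
\end{abstract}

\section{Introduction}

For a graph $F$, the multicolor Ramsey number $r_k(F;K_m)$ is the least $n$ for which every coloring
of $E(K_n)$ with $k+1$ colors has a monochromatic $F$ in one of the first $k$ colors or a $K_m$ in
the last. Alon and R\"odl~\cite{AR} found a general way to bound these numbers from below when
$k \geq 2$: find an $F$-free graph with few independent $m$-sets, and overlay $k$ random copies of
it. For fixed $t \geq 2$, they determined the order of $r_k(K_{2,t};K_m)$ when $k \geq 3$ and came
within a factor $\log^2 m$ when $k=2$. By a considerably longer argument, Yang~\cite{Yang} recently
closed this gap for fixed $t$. He reports that Quintero did so independently.

Lenz and Mubayi~\cite{LM} allowed $t$ to vary with $m$. They proved the upper bound
$O_k(m^2t/\log^2 m)$, and their main theorem matches it up to logarithmic factors, with constants
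independent of $t$. Their proof chooses a finite field using primes in arithmetic progressions,
computes the spectrum of a graph over that field using Gauss sums, and then applies the
Alon--R\"odl bound on the number of independent sets in a graph with small second eigenvalue. The
purpose of this note is to prove their theorem without these three tools.

\section{Results}

Logarithms are natural throughout. We prove the following.

\begin{thm}\label{main}
  Let $m,t \geq 2$ be integers and let $\rho = 10^{-6}$.
  \begin{enumerate}
    \item[(i)] $r_2(K_{2,t};K_m) \geq \rho\, \frac{m^2t}{\log^4(mt)}$.
    \item[(ii)] $r_k(K_{2,t};K_m) \geq \rho\, \frac{m^2t}{\log^2(mt)}$ for every $k \geq 3$.
  \end{enumerate}
\end{thm}

This contains the main theorem of Lenz and Mubayi~\cite[Theorem 4]{LM}. There $\rho$ may depend on
$k$, and it is assumed that $m \geq 128\log^2 t$ in (i) and $m \geq 16k\log t$ in (ii). Each of these
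assumptions implies $m \geq 2$.

Our graphs may have loops. A vertex $v$ belongs to its neighborhood $N(v)$ exactly when it has a
loop, and a set is \emph{independent} if no two distinct vertices in it are adjacent. All we need to
know about our $n$-vertex graph is that, for a suitable number $b$,
\begin{equation}\label{eq:deg}
  |N(u)| = \frac{n}{b} \quad\text{and}\quad |N(u)\cap N(w)| \leq \frac{n}{b^2}
  \qquad\text{for all vertices } u \neq w.
\end{equation}

\begin{prop}\label{count}
  Let $n \geq 3$ and $b,m \geq 1$. An $n$-vertex graph satisfying \eqref{eq:deg} has at most
  $n^{b\log n}\,(1+\sqrt{nb})^m/m!$ independent sets of size $m$.
\end{prop}

\begin{prop}\label{constr}
  If $h \geq 1$ and $b \geq 2$ are powers of two, then some graph on $n = hb^2$ vertices satisfies
  \eqref{eq:deg}.
\end{prop}

Proposition~\ref{count} is a bound of the same kind as \cite[Theorem 2.1]{AR}. Both rest on an idea
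going back to Kleitman and Winston~\cite{KW} (see also~\cite{Sam}): choosing a vertex of an
independent set usually shrinks the set $A$ of vertices still available. Short modern treatments
include an induction of Buci\'c, Fox, and Pham~\cite{BFP} and a tree-counting lemma of
Brada\v{c}~\cite{Bra}. These arguments set a threshold, bound the number of choices that shrink $A$
substantially, and count the other choices separately. We instead give $A$ the weight
$|A|^{b\log n}$ and treat all choices alike, so that the count reduces to one application of the
Cauchy--Schwarz inequality. The second moment calculation which feeds it is standard; see
Thomason~\cite{Tho}.

The graph in Proposition~\ref{constr} is a slight enlargement of the graph $G^+$ of~\cite{LM}, which
descends from constructions of F\"uredi~\cite{Fur} and Lazebnik and Mubayi~\cite{LaM}. Rounding $t$
down to a power of two costs only a constant factor, so fields of characteristic two
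suffice.\footnote{This also bypasses a gap in the arXiv version of~\cite{LM}. For the smallest
permitted $m$, Lemma~11 there would give, for every large $t$, a prime power $jt+1$ with $j$ bounded.
That is impossible, as the prime powers have density zero.} The random overlay is that of Alon and
R\"odl~\cite[Lemma 3.1]{AR}, and we include its proof. Table~\ref{compare} summarizes the changes.

\begin{table}[ht]
  \centering
  \renewcommand{\arraystretch}{1.25}
  \begin{tabular}{|l|l|l|}
    \hline
    Step & In \cite{LM} & Here \\ \hline
    Choice of field & primes in progressions & rounding to powers of two \\ \hline
    Edge distribution & spectrum, via Gauss sums & double counting from \eqref{eq:deg} \\ \hline
    Independent sets & quoted from \cite{AR} & Lemma~\ref{step}, iterated \\ \hline
    Final estimate & separate for (i) and (ii) & the single bound \eqref{eq:E} \\ \hline
  \end{tabular}
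  \caption{The steps of the two proofs.}\label{compare}
\end{table}

\section{Lower Bounds on $r_k(K_{2,t};K_m)$}

We prove Proposition~\ref{count} in Section~\ref{seccount} and deduce Theorem~\ref{main} in
Section~\ref{secoverlay}. Proposition~\ref{constr} is proved in Section~\ref{secconstr}.

\subsection{Counting independent sets}\label{seccount}

Let $G$ be a graph satisfying \eqref{eq:deg} on a set $V$ of $n \geq 3$ vertices, with $b \geq 1$, and put
$$s = b\log n \geq 1, \qquad D = 1+\sqrt{nb}.$$
The exponent $s$ is chosen so that deleting a $1/b$ fraction of a set $A$ divides $|A|^s$ by at least
$n$, which pays for the choice of a vertex. What remains to be paid for is the deviation of the
deleted fraction from $1/b$.

\begin{lemma}\label{step}
  Every $A \subseteq V$ satisfies $\displaystyle\sum_{v\in A} |A\setminus N(v)|^s \leq D|A|^s$.
\end{lemma}

\begin{proof}
We may assume $A \neq \emptyset$. For $v \in V$ let $y_v = b\,|N(v)\cap A|/|A|$. Double counting and
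\eqref{eq:deg} give
$$\sum_{v\in V} y_v = n, \qquad
  \sum_{v\in V} y_v^2 = \frac{b^2}{|A|^2}\sum_{u,w\in A}|N(u)\cap N(w)| \leq \frac{nb}{|A|} + n,$$
where the term $nb/|A|$ comes from the pairs with $u=w$. Hence $\sum_{v\in V}(1-y_v)^2 \leq nb/|A|$,
and by the Cauchy--Schwarz inequality
\begin{equation}\label{eq:cs}
  \sum_{v\in A}|1-y_v| \leq \sqrt{nb}.
\end{equation}
On the other hand,
$$\frac{|A\setminus N(v)|^s}{|A|^s} = \left(1-\frac{y_v}{b}\right)^{b\log n}
  \leq n^{-y_v} \leq \frac1n + |1-y_v|.$$
The last step is clear if $y_v \geq 1$, and for $0\leq y\leq 1$ convexity gives
$n^{-y} \leq y/n+(1-y)$. Now sum over $v \in A$ and use \eqref{eq:cs}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{count}]
Let $f_j(A)$ be the number of sequences of $j$ distinct, pairwise nonadjacent vertices of $A$. We
show by induction on $j$ that $f_j(A) \leq D^j|A|^s$ for all $A \subseteq V$. This holds for $j=1$,
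since $f_1(A) = |A|$. A sequence that starts at $v$ continues inside $A\setminus N(v)$, so
Lemma~\ref{step} gives
$$f_{j+1}(A) \leq \sum_{v\in A} f_j(A\setminus N(v))
  \leq D^j\sum_{v\in A}|A\setminus N(v)|^s \leq D^{j+1}|A|^s.$$
The number of independent $m$-sets is therefore $f_m(V)/m! \leq n^sD^m/m!$.
\end{proof}

\subsection{Overlaying random copies}\label{secoverlay}

\begin{proof}[Proof of Theorem~\ref{main}]
Colors may be left unused, so it is enough to treat $k=2$ and $k=3$. Put
$$L = \log(mt) > 1, \qquad z = \frac{m}{200L^{4-k}}.$$
Since $8\cdot 200^2 < 10^6$, both parts follow once we show $r_k(K_{2,t};K_m) > tz^2/8$. If $z<2$,
this is witnessed by $K_{t+1}$ with every edge in the first color. So assume $z \geq 2$, and choose
powers of two $h \geq 1$ and $b \geq 2$ with
$$t/2 \leq h < t, \qquad z/2 < b \leq z.$$
Let $G$ be the graph of Proposition~\ref{constr}. Its order $n = hb^2 \geq 4$ satisfies
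$tz^2/8 < n \leq tm^2$, and in particular $\log n \leq 2L$. Two distinct vertices have at most
$n/b^2 = h < t$ common neighbors, so $G$ contains no $K_{2,t}$.

Place $k$ copies of $G$ on the vertices of $K_n$ by independent, uniformly random bijections. Give
each edge of $K_n$ the index of the first copy containing it, or color $k+1$ if there is none. The
first $k$ colors contain no $K_{2,t}$. It remains to show that the expected number $E$ of copies of
$K_m$ in color $k+1$ is less than one, for then $r_k(K_{2,t};K_m) > n$.

We may assume $m \leq n$, as otherwise $E=0$. Let $I$ be the number of independent $m$-sets of $G$.
A given $m$-set is independent in a given copy with probability $I/\binom nm$. By
Proposition~\ref{count} and $m! \geq (m/e)^m$ we have $I \leq n^{b\log n}(2e\sqrt{nb}/m)^m$.
Together with $\binom nm \geq (n/m)^m$, this gives
\begin{equation}\label{eq:E}
  E = I^k\binom nm^{1-k}
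    \leq n^{kb\log n}\left(\frac{(2e)^k\,b}{m}\left(\frac bn\right)^{(k-2)/2}\right)^{m}.
\end{equation}
If $k=2$, then $m \geq 200bL^2$. Since $4e^2/200 < 1/e$, we get $E \leq \exp(8bL^2-m) < 1$.
If $k=3$, then $m \geq 200bL$. Since $8e^3 < 200$ and $b \leq \sqrt n$, we get
$E \leq n^{6bL-m/4} < 1$.
\end{proof}

\section{An algebraic construction in characteristic two}\label{secconstr}

\begin{proof}[Proof of Proposition~\ref{constr}]
Let $\mathbb F$ be the field of order $hb$. It is a vector space over $\mathbb F_2$, so it has an
additive subgroup $H$ of order $h$. Take the vertex set $\mathbb F\times(\mathbb F/H)$, which has
size $n = hb^2$, and join $(x,\alpha)$ to $(y,\beta)$ when $xy$ lies in the coset $\alpha+\beta$.

Given $(x,\alpha)$ and $y$, exactly one $\beta$ satisfies this condition. So every vertex has
$hb = n/b$ neighbors. A common neighbor $(y,\beta)$ of distinct vertices $(x,\alpha)$ and
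$(x',\alpha')$ is likewise determined by $y$, and it satisfies
$$(x-x')\,y \in \alpha-\alpha'.$$
If $x \neq x'$, exactly $h$ values of $y$ satisfy this. If $x = x'$, none does, because then
$\alpha \neq \alpha'$ and so $0 \notin \alpha-\alpha'$. In either case there are at most
$h = n/b^2$ common neighbors.
\end{proof}

The graph $G^+$ of~\cite{LM} is the subgraph induced by the vertices with $x \neq 0$. Keeping the
vertices with $x=0$ makes \eqref{eq:deg} hold with no error term.

\section{Concluding remarks and an open problem}

\begin{itemize}
  \item The case $k=2$ has a little room to spare. Run the same proof with
    $z = m\log L/(200L^2)$. Then $4e^2b/m \leq 1/L$, so \eqref{eq:E} gives
    $E \leq \exp(8bL^2 - m\log L) < 1$. Thus for all $m,t \geq 2$,
    $$r_2(K_{2,t};K_m) \geq 10^{-6}\,\frac{m^2t\,(\log\log(mt))^2}{\log^4(mt)}.$$

  \item The weight $|A|^s$ also works in the spectral setting of~\cite{AR}. Let $G$ be $d$-regular on
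    $n \geq 3$ vertices, with $d \geq 1$ and all eigenvalues but the largest at most $\lambda$ in
    absolute value. With $b = n/d$ we have $\sum_v(1-y_v)^2 \leq \lambda^2b^2/|A|$, so \eqref{eq:cs}
    holds with $\lambda b$ on the right. Hence $G$ has at most
    $n^{(n/d)\log n}(1+\lambda n/d)^m/m!$ independent $m$-sets, for every $m \geq 1$.

  \item In Theorem~\ref{main}(i), $\log^4(mt)$ can be replaced by $\log^2(mt)$, with a different
    constant, when $t$ is fixed~\cite{Yang} and when
    $\log^2 t \leq m \leq 2^t$~\cite[Proposition 3]{LM}. Our argument does not give this, because of
    the factor $n^{b\log n}$ in Proposition~\ref{count}. Is there a comparably short proof of the
    stronger bound for all $m$ and $t$?
\end{itemize}

\begin{thebibliography}{10}

\bibitem{AR} N.~Alon and V.~R\"odl.
Sharp bounds for some multicolor Ramsey numbers.
\emph{Combinatorica}, 25:125--141, 2005.

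\bibitem{Bra} D.~Brada\v{c}.
Off-diagonal Ramsey numbers.
arXiv:2605.28793, 2026.

\bibitem{BFP} M.~Buci\'c, J.~Fox, and H.~T. Pham.
Equivalence between Erd\H{o}s--Hajnal and polynomial R\"odl and Nikiforov conjectures.
arXiv:2403.08303, 2024.

\bibitem{Fur} Z.~F\"uredi.
New asymptotics for bipartite Tur\'an numbers.
\emph{J. Combin. Theory Ser. A}, 75:141--144, 1996.

\bibitem{KW} D.~J. Kleitman and K.~J. Winston.
On the number of graphs without 4-cycles.
\emph{Discrete Math.}, 41:167--172, 1982.

\bibitem{LaM} F.~Lazebnik and D.~Mubayi.
New lower bounds for Ramsey numbers of graphs and hypergraphs.
\emph{Adv. in Appl. Math.}, 28:544--559, 2002.

\bibitem{LM} J.~Lenz and D.~Mubayi.
Multicolor Ramsey numbers for complete bipartite versus complete graphs.
\emph{J. Graph Theory}, 77:19--38, 2014. Numbering follows arXiv:1201.2123.

\bibitem{Sam} W.~Samotij.
Counting independent sets in graphs.
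\emph{European J. Combin.}, 48:5--18, 2015.

\bibitem{Tho} A.~Thomason.
Pseudo-random graphs.
\emph{Ann. Discrete Math.}, 33:307--331, 1987.

\bibitem{Yang} Y.~Yang.
Three-colour Ramsey numbers for even cycles versus a clique.
arXiv:2612.29846, 2026.

\end{thebibliography}

\end{document}
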